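# A short proof of the Dieker–Saliola theorem on the random-to-random shuffle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dieker and Saliola determined the eigenvalues, multiplicities and eigenspaces of the random-to-random shuffle on any deck, with repeated cards allowed. We give a short proof of all of this. The shuffle differs by a central element from an operator that commutes with inserting a card, and the space of decks is freely generated by the kernel of the shuffle under insertions. The spectrum then follows from one application of Pieri's rule. The only outside inputs are Young's rule, Pieri's rule and Frobenius's formula for the sum of all transpositions.

## 1. The theorem

Fix an alphabet $\{1,\dots,N\}$, with $N$ arbitrary. Partitions have at most $N$ parts and are viewed as vectors in $\mathbb N^N$, whose unit vectors are $e_1,\dots,e_N$.

Let $W$ be the complex vector space whose orthonormal basis is the set of all words, including the empty word. For $\alpha\in\mathbb N^N$, let $M^\alpha$ be the span of the words with $\alpha_a$ copies of each letter $a$. The group $\mathfrak S_n$ acts on words of length $n$ by permuting positions. For a partition $\lambda$, let $S^\lambda\subseteq M^\lambda$ be the Specht module, and let $\pi$ be the orthogonal projection of $W$ onto $\bigoplus_\lambda S^\lambda$.

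We use three families of operators on $W$.

- $U_a$ sums over all ways to insert the letter $a$ into a word.
- $D_a$ sums over all ways to delete one $a$. It is the adjoint of $U_a$.
- $\Theta_{a\to b}$ sums over all ways to replace one $a$ by $b$. It commutes with $\mathfrak S_n$, and its adjoint is $\Theta_{b\to a}$.

The $U_a$ commute with each other, and so do the $D_a$. Write $U^\gamma=\prod_aU_a^{\gamma_a}$ and $D^\gamma=\prod_aD_a^{\gamma_a}$. The *random-to-random operator* is
$$R=\sum_a U_aD_a .$$
It removes a letter and reinserts it in all possible ways. For $\nu\vdash n$, the restriction of $R/n^2$ to $M^\nu$ is the transition matrix of the shuffle on a deck of composition $\nu$. Put $H=\ker R$ and $H^\mu=H\cap S^\mu$.

For $\alpha\in\mathbb N^N$, let $c(\alpha)$ be the sum of $j-i$ over the cells $(i,j)$ with $1\le j\le\alpha_i$. For partitions, put
$$z(\lambda)=\binom{|\lambda|+1}{2}+c(\lambda),\qquad \operatorname{eig}(\lambda/\mu)=z(\lambda)-z(\mu).$$
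Write $\mu\prec\lambda$ if $\lambda/\mu$ is a *horizontal strip*: $\mu\subseteq\lambda$, and no two cells of $\lambda/\mu$ share a column. This includes $\mu=\lambda$.

The *first ascent* of a standard tableau is the largest $r\ge0$ such that $1,\dots,r$ lie in its first column. Let $d^\mu$ count the standard tableaux of shape $\mu$ with even first ascent, called *desarrangement tableaux*. Let $K_{\lambda\alpha}$ count the semistandard tableaux of shape $\lambda$ and weight $\alpha$.

The following are the main results of Dieker and Saliola [DS, §§3.1, 4.2, 4.3].

**Theorem A (eigenvalues).** *The spectrum of $R$ on $S^\lambda$ consists of $d^\mu$ copies of $\operatorname{eig}(\lambda/\mu)$ for each $\mu\prec\lambda$. Hence, for $\nu\vdash n$, the multiplicity of $\varepsilon/n^2$ as an eigenvalue of the shuffle on $M^\nu$ is*
$$\sum_{\substack{\lambda\vdash n,\ \mu\prec\lambda\\ \operatorname{eig}(\lambda/\mu)=\varepsilon}}K_{\lambda\nu}\,d^\mu .$$

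Only partitions $\lambda$ that dominate $\nu$ contribute. Also $d^\mu=0$ if $\mu$ is a single nonempty row or a single column of odd length.

**Theorem B (lifting).** *Let $\lambda\vdash n$, suppose that $\lambda+e_i$ is a partition, and let $L_i=\pi U_i\colon S^\lambda\to S^{\lambda+e_i}$.*

*(a) If $v\in S^\lambda$ and $Rv=\varepsilon v$, then $RL_iv=\big(\varepsilon+(n+1)+(\lambda_i+1)-i\big)L_iv$.*

*(b) On $S^\lambda$,*
$$L_i=\sum_{t\ge0}\ \sum_{1\le b_1<\dots<b_{t+1}=i}\frac{\Theta_{b_t\to b_{t+1}}\cdots\Theta_{b_1\to b_2}\,U_{b_1}}{\prod_{j=1}^t\big((\lambda_i-i)-(\lambda_{b_j}-b_j)\big)} .$$

If the cells of $\lambda/\mu$ lie in rows $r_1\le\dots\le r_k$, put $L^{\lambda/\mu}=L_{r_k}\cdots L_{r_1}\colon S^\mu\to S^\lambda$.

**Theorem C (eigenspaces).** *We have*
$$S^\lambda=\bigoplus_{\mu\prec\lambda}L^{\lambda/\mu}H^\mu .$$
*For each $\mu\prec\lambda$, the map $L^{\lambda/\mu}$ is injective on $H^\mu$, and $R$ acts on $L^{\lambda/\mu}H^\mu$ as the scalar $\operatorname{eig}(\lambda/\mu)$. Thus any bases of the kernels $H^\mu$ lift to an eigenbasis of $S^\lambda$.*

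### Facts used without proof

Let $s_\lambda=\sum_\alpha K_{\lambda\alpha}x^\alpha$ be the Schur polynomials in $x_1,\dots,x_N$. They are linearly independent. We use three textbook facts; see [S, §§2.4, 2.11] and [M, §§I.5, I.7].

**Young's rule.** $M^\alpha\cong\bigoplus_\lambda (S^\lambda)^{\oplus K_{\lambda\alpha}}$, and the $S^\lambda$ are irreducible. Here $K_{\lambda\lambda}=1$, and $K_{\lambda\alpha}=0$ unless $\lambda$ dominates the decreasing rearrangement of $\alpha$.

**Pieri's rule.** $s_\mu\prod_a(1-x_a)^{-1}=\sum_{\lambda\succ\mu}s_\lambda$. In module form, $S^\lambda$ occurs in $\operatorname{Ind}_{\mathfrak S_{|\mu|}\times\mathfrak S_{|\lambda|-|\mu|}}^{\mathfrak S_{|\lambda|}}(S^\mu\otimes\mathrm{triv})$ exactly when $\mu\prec\lambda$.

**Frobenius's formula.** The sum $C$ of all transpositions is central in $\mathbb C\mathfrak S_n$ and acts on $S^\lambda$ as the scalar $c(\lambda)$.

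## 2. Earlier proofs, and what is new

Integrality of the spectrum of $R$ was conjectured by Uyemura-Reyes [U]. The proof in [DS] lifts eigenvectors one cell at a time, projects after each step, and analyses the composite maps. It imports two further results: the module structure of the kernel (see [RW]) and a jeu de taquin bijection from [RSW].

The simplest earlier proof that I know is due to Axelrod-Freed, Brauner, Chiang, Commins and Lang [A+]. It starts from the recursion
$$B_nR_n=(R_{n-1}+n+J_n)B_n,$$
written for right actions, where $B_n$ reinserts the last card and $J_n$ is a Jucys–Murphy element. It also builds eigenvectors one cell at a time, using Young's seminormal units. It then needs a straightening lemma to compare different orders of adding cells, a horizontal strip lemma, and a separate determination of the kernel through the random-to-top shuffle. Lafrenière [L] and Brauner, Commins, Grinberg and Saliola [BCGS] treat shuffles that move several cards, building on [DS] and [A+] respectively. The papers [A+] and [BCGS] also cover Hecke algebras, which I do not consider.

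The theorems are not new. The proof is simpler in three ways.

1. **The spectrum needs no cell-by-cell recursion.** One operator commutes with all insertions, so we pass from $\mu$ to $\lambda$ in a single step. The proof of Theorem A (§§3–4) uses no lifting maps, projections, seminormal forms or straightening.
2. **The kernel dimensions are an output.** The lemma that gives the multiplicities also gives $\dim H^\mu=d^\mu$. Nothing about the random-to-top shuffle is assumed, and no tableau bijection is needed.
3. **The eigenvectors follow quickly (§5).** Theorem B(b) is back-substitution in a triangular system. Completeness in Theorem C comes from one extremal choice.

Several ingredients are known, and all are proved below. Identity (1) is from [DS, §5.3]. Lemma 1 is equivalent to the recursion of [A+], because $J_n$ is the difference of two consecutive sums of all transpositions. The point is to use it as a commutation relation, together with Lemma 2. The freeness in Lemma 2 also follows from Radford's theorem on shuffle algebras [R]. Formula (5) is known from [DW, RW], and Lemma 3 is classical (compare [J, §17]). The statement of Step 1 and the induced module in Step 2 of §5.3 come from [DS, §5.8].

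## 3. Two lemmas on words

On words of length $n$, define
$$Z=\binom{n+1}{2}+C,\qquad \Omega=Z-R .$$
In each length, $R$, $Z$ and $\Omega$ act as elements of $\mathbb C\mathfrak S_n$. The element $Z$ is central and acts on $S^\lambda$ as $z(\lambda)$.

**Lemma 1.** *$\Omega$ commutes with every $U_a$.*

*Proof.* Let $w=w_1\cdots w_n$, and let $w^{(i)}$ be $w$ with its $i$th letter replaced by $a$. Put
$$X=\sum_iU_{w_i}w^{(i)}=\sum_bU_b\Theta_{b\to a}w .$$
Since $\binom{n+2}2-\binom{n+1}2=n+1$, the lemma follows by subtracting the two identities
$$RU_aw=U_aRw+(n+1)U_aw+X, \tag{1}$$
$$CU_aw=U_aCw+X. \tag{2}$$

To compute $RU_aw$, we insert $a$, delete a letter, and reinsert that letter. Deleting the new letter returns us to $w$ in $n+1$ ways, which contributes $(n+1)U_aw$. Now suppose that we delete the old letter $w_i$, and let $\hat w_i$ be $w$ without that letter. The two gaps next to $w_i$ merge, so inserting $a$ and then deleting $w_i$ gives $U_a\hat w_i+w^{(i)}$. Applying $U_{w_i}$ and summing over $i$ gives $U_aRw+X$. This proves (1).

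For (2), write $U_aw=B(wa)$, where $B\in\mathbb C\mathfrak S_{n+1}$ moves the last letter to each possible position. Separating the transpositions that involve the last position gives
$$C(wa)=(Cw)a+\sum_iw^{(i)}w_i .$$
Now apply $B$, which commutes with the central element $C$. ∎

**Lemma 2.** *Every element of $W$ is uniquely a finite sum $\sum_{\gamma\in\mathbb N^N}U^\gamma h_\gamma$ with all $h_\gamma\in H$.*

*Proof.* Since $\langle Rv,v\rangle=\sum_a\|D_av\|^2$, we have $H=\bigcap_a\ker D_a$. In each length, this is the orthogonal complement of $I=\sum_aU_aW$. So $W=H\oplus I$, and existence follows by induction on length.

For uniqueness, let $\rho_a$ erase the last letter of a word ending in $a$, and send all other words to $0$. An inserted letter is either last or not, so
$$\rho_aU_b=U_b\rho_a+\delta_{ab}.$$
Suppose that $\sum_\beta U^\beta h_\beta=0$ is a nontrivial relation. Choose $\gamma$ with $h_\gamma\ne0$ and $|\gamma|$ minimal. Apply $\rho_1^{\gamma_1}\cdots\rho_N^{\gamma_N}$ and move the $\rho$'s to the right. Each $\rho_a$ either passes through or cancels one $U_a$, and every term in which some $U$ survives lies in $I$.

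All of $U^\beta$ can be cancelled only if $\beta\le\gamma$ coordinatewise. When $h_\beta\ne0$, this forces $\beta=\gamma$. The cancellation then happens in $\prod_a\gamma_a!$ ways and uses up all the $\rho$'s. Hence $h_\gamma\in H\cap I=0$, a contradiction. ∎

## 4. Proof of Theorem A

For a subspace $E\subseteq W$, put $\operatorname{ch}E=\sum_\alpha\dim(E\cap M^\alpha)\,x^\alpha$. Suppose that $E$ is an eigenspace of $R$, $Z$ or $\Omega$, or an intersection of such eigenspaces. These operators act through the group algebras, so Young's rule gives
$$\operatorname{ch}E=\sum_\lambda\dim(E\cap S^\lambda)\,s_\lambda . \tag{3}$$

**The spectrum.** The operator $Z$ is diagonalizable and commutes with $R$. So $H$ is the direct sum of the spaces $H_\omega=H\cap\ker(Z-\omega)$. The operator $\Omega=Z-R$ acts as $\omega$ on $H_\omega$, and hence on every $U^\gamma H_\omega$ by Lemma 1. By Lemma 2, $\Omega$ is therefore diagonalizable, with eigenspaces
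$$E_\omega=\bigoplus_\gamma U^\gamma H_\omega ,$$
and each $U^\gamma$ is injective on $H_\omega$. Applying (3) to $H_\omega$, we obtain
$$\operatorname{ch}E_\omega=\sum_\gamma x^\gamma\operatorname{ch}H_\omega=\prod_a(1-x_a)^{-1}\sum_{\mu:\ z(\mu)=\omega}(\dim H^\mu)\,s_\mu .$$
Take the coefficient of $s_\lambda$. By (3) and Pieri's rule,
$$\dim(E_\omega\cap S^\lambda)=\sum_{\mu\prec\lambda,\ z(\mu)=\omega}\dim H^\mu . \tag{4}$$
On $S^\lambda$ we have $R=z(\lambda)-\Omega$. So the spectrum of $R$ on $S^\lambda$ consists of $\dim H^\mu$ copies of $z(\lambda)-z(\mu)$ for each $\mu\prec\lambda$.

**The kernel.** It remains to show that $\dim H^\mu=d^\mu$. Lemma 2 gives $\operatorname{ch}W=\prod_a(1-x_a)^{-1}\operatorname{ch}H$. Counting words gives $\operatorname{ch}W=\sum_k(x_1+\dots+x_N)^k$. Hence
$$\sum_\mu(\dim H^\mu)\,s_\mu=\prod_a(1-x_a)\cdot\sum_{k\ge0}s_{(1)}^k=\sum_{j=0}^N\sum_{k\ge0}(-1)^j\,s_{(1^j)}\,s_{(1)}^k . \tag{5}$$
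By Pieri's rule, multiplication by $s_{(1)}$ adds one cell in all possible ways. So the coefficient of $s_\mu$ in $s_{(1^j)}s_{(1)}^{|\mu|-j}$ counts the standard tableaux of shape $\mu$ with $1,\dots,j$ in the first column.

A tableau with first ascent $r$ therefore contributes $\sum_{j=0}^r(-1)^j$ to $\dim H^\mu$. This is $1$ if $r$ is even and $0$ if $r$ is odd. Thus $\dim H^\mu=d^\mu$.

The statement for $M^\nu$ now follows from Young's rule. ∎

## 5. The eigenvectors

### 5.1. Recognizing Specht vectors

**Lemma 3.** *For $0\ne v\in M^\alpha$, the following are equivalent:*

*(i) $\alpha$ is a partition and $v\in S^\alpha$;*

*(ii) $Cv=c(\alpha)v$;*

*(iii) $\Theta_{b\to a}v=0$ whenever $a<b$.*

*Proof.* If $K_{\lambda\alpha}\neq0$, then $\lambda$ is reached from $\alpha$ by sorting the rows and then going up in dominance order. Each step moves cells up and weakly to the right, so $c(\lambda)>c(\alpha)$ unless $\lambda=\alpha$. Young's rule and Frobenius's formula now give (i)⇔(ii).

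For $a<b$, the operator $\Theta_{a\to b}\Theta_{b\to a}$ either changes a $b$ and changes it back, in $\alpha_b$ ways, or swaps an $a$ with a $b$. Also, $\sum_b\binom{\alpha_b}2$ transpositions swap equal letters. So on $M^\alpha$,
$$\sum_{a<b}\Theta_{a\to b}\Theta_{b\to a}=\sum_b(b-1)\alpha_b+C-\sum_b\binom{\alpha_b}2=C-c(\alpha).$$
Since $\Theta_{a\to b}$ is the adjoint of $\Theta_{b\to a}$, this gives (ii)⇔(iii). ∎

By (iii) and adjointness,
$$\pi\,\Theta_{a\to b}=0\qquad(a<b). \tag{6}$$
A letter replaced after an insertion is either an old letter or the new one, so
$$\Theta_{a\to b}U_r=U_r\Theta_{a\to b}+\delta_{ar}U_b . \tag{7}$$

### 5.2. Proof of Theorem B

(a) The projection $\pi$ commutes with permutations of positions, and hence with $\Omega$. By Lemma 1, each $L_i$ commutes with $\Omega$, and so does each $L^{\lambda/\mu}$. Since $R=Z-\Omega$,
$$R\,L^{\lambda/\mu}=L^{\lambda/\mu}\big(R+\operatorname{eig}(\lambda/\mu)\big)\quad\text{on }S^\mu. \tag{8}$$
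Part (a) is the case of a single cell.

(b) Let $v\in S^\lambda$, and put $c_b=c(\lambda+e_b)=c(\lambda)+\lambda_b+1-b$. These numbers strictly decrease with $b$. By (2),
$$CU_bv=c(\lambda)U_bv+\sum_aU_a\Theta_{a\to b}v .$$
The terms with $a>b$ vanish by Lemma 3. The term with $a=b$ is $\lambda_bU_bv$. Each term with $a<b$ equals $\Theta_{a\to b}U_av-U_bv$ by (7). This gives the triangular system
$$CU_bv=c_bU_bv+\sum_{a<b}\Theta_{a\to b}U_av .$$

Let $y$ be the right side of the formula in (b), applied to $v$. Grouping its terms by $b_1$ gives $y=\sum_{a\le i}P_aU_av$, where
$$P_i=1,\qquad (c_i-c_a)P_a=\sum_{a<b\le i}P_b\Theta_{a\to b}.$$
The $P_a$ are polynomials in the $\Theta$'s, so they commute with $C$. Therefore
$$Cy=\sum_{a\le i}\Big(c_aP_a+\sum_{a<b\le i}P_b\Theta_{a\to b}\Big)U_av=c_i\,y .$$
Since $y\in M^{\lambda+e_i}$, Lemma 3 gives $y\in S^{\lambda+e_i}$. The formula for $y$ also shows that
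$$y-U_iv\in\sum_{a<i}\Theta_{a\to i}W . \tag{9}$$
By (6), $y=\pi y=\pi U_iv=L_iv$. ∎

### 5.3. Proof of Theorem C

**Step 1: $L^{\lambda/\mu}=\pi U^{\lambda-\mu}$ on $S^\mu$.** We use induction on $|\lambda|-|\mu|$; the case $\lambda=\mu$ is trivial. Let $i$ be the top row of $\lambda/\mu$. Then $\mu+e_i$ is a partition. Put $\beta=\lambda-\mu-e_i$. For $v\in S^\mu$, induction gives $L^{\lambda/\mu}v=\pi U^\beta L_iv$.

For $a<i$ we have $\beta_a=0$, so (7) and (6) give $\pi U^\beta\Theta_{a\to i}=\pi\Theta_{a\to i}U^\beta=0$. By (9), $\pi U^\beta L_iv=\pi U^\beta U_iv$, as required.

**Step 2: the spaces $L^{\lambda/\mu}H^\mu$ with $\mu\prec\lambda$ span $S^\lambda$.** We show that no nonzero $v\in S^\lambda$ is orthogonal to all of them. Among the $\gamma$ with $D^\gamma v\ne0$, choose one that maximizes $\sum_aa\gamma_a$, the sum of the deleted letters. Put $\mu=\lambda-\gamma$ and $h=D^\gamma v\in M^\mu$.

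By maximality, $D_ah=0$ for all $a$, so $h\in H$. The adjoint of (7) is $\Theta_{b\to a}D_r=D_r\Theta_{b\to a}-\delta_{ar}D_b$. For $a<b$ it gives
$$\Theta_{b\to a}h=D^\gamma\Theta_{b\to a}v-\gamma_aD^{\gamma-e_a+e_b}v=0 .$$
Here the first term vanishes by Lemma 3. The second is absent if $\gamma_a=0$, and otherwise vanishes by maximality. By Lemma 3 again, $\mu$ is a partition and $h\in H^\mu$. By Step 1,
$$\langle L^{\lambda/\mu}h,v\rangle=\langle U^\gamma h,v\rangle=\|h\|^2\ne0 .$$

It remains to check that $\mu\prec\lambda$. Let $p$ be the result of applying $U^\gamma$ to the empty word. It is fixed by all permutations of its positions. The vector $U^\gamma h$ is the sum of all interleavings of $h$ with $p$, so it lies in the $\mathfrak S_{|\lambda|}$-module generated by the concatenation $hp$. That module is a quotient of $\operatorname{Ind}(S^\mu\otimes\mathrm{triv})$. Since $\pi U^\gamma h\ne0$, it maps onto $S^\lambda$. Pieri's rule gives $\mu\prec\lambda$.

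**Step 3: dimensions.** By Step 2, the map
$$\bigoplus_{\mu\prec\lambda}H^\mu\longrightarrow S^\lambda,\qquad (h_\mu)\longmapsto\sum_\mu L^{\lambda/\mu}h_\mu,$$
is onto. Summing (4) over $\omega$ shows that the two sides have the same dimension, so the map is an isomorphism. By (8), $R$ acts on $L^{\lambda/\mu}H^\mu$ as $\operatorname{eig}(\lambda/\mu)$. ∎
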